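# A uniform Luna theorem in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a $G$-completely reducible subgroup of a reductive group $G$. Luna and Bate–Geranios–Martin proved that $X^H/\!/N_G(H)\to X/\!/G$ is finite for every affine $G$-variety $X$. We prove a dichotomy. Either the fibres of all these maps are bounded by a constant depending only on $\dim G$ and $|G/G^\circ|$, or they are unbounded as $X$ varies. An explicit condition on one $H$-module decides which case occurs. We also remove the hypothesis on the normalizer from the converse to Luna's theorem, and prove a version in families over any Noetherian ring.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p\ge 0$, and let $G$ be a reductive group over $k$, possibly disconnected. Varieties, algebraic subgroups and fixed loci over a field are reduced. We abbreviate "$G$-completely reducible" to "$G$-cr". For a $G$-cr subgroup $H$ and an affine $G$-variety $X$, consider
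$$\psi_{X,H}\colon X^H/\!/N_G(H)\longrightarrow X/\!/G .$$

### Previous results

Luna [Lu] proved that $\psi_{X,H}$ is finite when $p=0$. The best result I know in arbitrary characteristic is the following.

**Theorem 0** (Bate–Geranios–Martin [BGM, Thm. 1.1]). *A reductive subgroup $H\le G$ is $G$-cr if and only if $N_G(H)$ is reductive and $\psi_{X,H}$ is finite for every affine $G$-variety $X$.*

Vinberg [V] for $p=0$, and Martin [M] in general, proved that $K^d/\!/K\to G^d/\!/G$ is finite for reductive $K\le G$. Cotner [C] extended this to Noetherian bases. A version of Luna's theorem for finite groups and stacks in characteristic zero appears in [O, §3].

These statements give no bound on the fibres that is uniform in $X$ or $K$. Uniform results are known for some neighbouring problems:

- tom Dieck [tD] bounded the number of components of $N_G(H)/H$ in a compact Lie group.
- Larsen and Pink [LP] estimated centralizers and conjugacy classes in sufficiently general finite subgroups of simple groups.
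- Aizenbud and Avni [AA] bounded $H^1(\mathbb Z/2,\Gamma)$ for $\Gamma\le \mathrm{GL}_n(\mathbb F_p)$, $p$ odd.

### New results

For a $G$-cr subgroup $H$, let $b(G,H)$ be the supremum of the cardinalities of the fibres of $\psi_{X,H}$, taken over all affine $G$-varieties $X$. Let $S$ be a maximal torus of $C_G(H)$, and consider the condition

> **(T)** No $S$-weight space of nonzero weight in $\operatorname{Lie}C_G(H^\circ)/\operatorname{Lie}C_G(H)$ has a trivial $H$-composition factor.

**Theorem A.** *For each $m$ there is an integer $c(m)$, independent of $k$ and $p$, with the following property. Let $G$ be reductive with $\dim G\le m$ and $|G/G^\circ|\le m$, and let $H$ be $G$-cr.*

1. *If (T) holds, then $b(G,H)\le c(m)$.*
2. *If (T) fails, then $b(G,H)=\infty$.*

**Corollary.** *The bound $b(G,H)\le c(m)$ holds in each of these cases:*

- (a) *$p=0$, or $p\nmid |H/H^\circ|$; in particular, $H$ connected and $p$ arbitrary.*
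- (b) *$G$ is simple with Coxeter number $h_G$, and $p>2h_G-2$.*
- (c) *$G=\mathrm{GL}_n$ and $n\le p+1$.*

*If $p>0$ and $n\ge p+3$, there is a finite $\mathrm{GL}_n$-cr subgroup $H$ with $b(\mathrm{GL}_n,H)=\infty$.*

To my knowledge the uniform bound is new even over $\mathbb C$. The proof uses ultraproducts and gives no explicit value for $c(m)$.

Two further results strengthen the two directions of Theorem 0. The first drops the assumption that $N_G(H)$ is reductive, and shows that closedness of the image already suffices.

**Theorem B.** *For a reductive subgroup $H\le G$, the following are equivalent:*

1. *$H$ is $G$-cr.*
2. *$k[X^H]^{N_G(H)}$ is integral over $k[X]^G$ for every affine $G$-variety $X$.*
3. *$X^H$ has closed image in $X/\!/G$ for every affine $G$-variety $X$.*

The second lets the subgroup vary and imposes no hypothesis on it.

**Theorem C.** *Let $R$ be a Noetherian ring. Let $G$ be a smooth affine $R$-group scheme with $G^\circ$ reductive and $G/G^\circ$ finite, and let $X$ be an affine $G$-scheme of finite type. Put*
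$$I_d(X)=\{(x,g_1,\dots,g_d)\in X\times G^d: g_ix=x\text{ for all }i\},$$
*with $G$ acting on $G^d$ by conjugation. Then $I_d(X)/\!/G\to X/\!/G\times_R G^d/\!/G$ is finite.*

The main work is Theorem A(1). We reduce it to counting orbits on fixed cosets $(A/B)^H$, where $B$ may be a finite group of arbitrarily large order. Section 3 shows that finiteness of this count for all algebraic $B$ implies finiteness for ultraproducts of finite $B$. Section 4 derives the algebraic finiteness from (T), which is preserved by ultraproducts.

## 2. Tools

Write $Y(G)$ for the set of cocharacters. For $\lambda\in Y(G)$, let $P_\lambda(G)$ consist of the $g$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Then $P_\lambda(G)=U_\lambda(G)\rtimes L_\lambda(G)$, where $L_\lambda(G)$ is the centralizer of $\lambda$ and $U_\lambda(G)$ consists of the elements with limit $1$. A subgroup $H$ is *$G$-cr* if, whenever $H\le P_\lambda(G)$, it centralizes a $U_\lambda(G)$-conjugate of $\lambda$.

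Besides Theorem 0 and the Vinberg–Martin theorem, we use the following facts.

**(F1)** [BMR, §§3, 6], [BMRT2, Thm. 5.8]. Let $H\le G\le\mathrm{GL}_n$. Suppose $\mathbf h\in H^d$ generates a dense subgroup of $H$, or has the same linear span as $H$. Then $H$ is $G$-cr if and only if $G\cdot\mathbf h$ is closed in $G^d$. If $H$ is $G$-cr, then $H$ and $C_G(H)$ are reductive, and closed normal subgroups of $H$ are $G$-cr.

**(F2)** [K], [BMRT2, Thm. 3.3, §4]. For a point $x$ of an affine $G$-variety, there is $\lambda\in Y(G)$ such that $\lim_{t\to0}\lambda(t)x$ exists and has closed orbit, and $G_x\le P_\lambda(G)$. For any $\lambda$, if this limit exists and lies in $Gx$, then it lies in $U_\lambda(G)x$.

**(F3)** [BT]. Let $M$ be a closed subgroup of a connected reductive group $A$. There is a parabolic subgroup $Q\supseteq M$ with $R_u(M)\le R_u(Q)$ that is stable under all automorphisms of $A$ preserving $M$.

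**(F4)** [BGM, Prop. 4.1]. If $H$ is $G$-cr and $x\in X^H$, then $N_G(H)x$ is closed if and only if $Gx$ is closed and $H$ is $G_x$-cr.

**(F5)** In definable families over algebraically closed fields, dimension, Zariski closure, irreducible components and radical ideals are definable, uniformly in the characteristic. Hence so are identity components and Lie algebras. This follows from quantifier elimination and the bounds in [DS]. A first-order sentence true in some algebraically closed field is true in some $\overline{\mathbb F}_\ell$.

Let $Gx$ be a closed orbit and $K=G_x$. By (F4), the map $gx\mapsto g^{-1}Hg$ identifies the fibre of $\psi_{X,H}$ over this orbit with
$$\mathcal S(K)=\{K\text{-cr subgroups of }K\text{ that are }G\text{-conjugate to }H\}\,/\,K\text{-conjugacy}.$$
The stabilizers of closed orbits are exactly the reductive subgroups of $G$; for one direction take $X=G/K$. Therefore
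$$b(G,H)=\sup_{K\le G\text{ reductive}}|\mathcal S(K)|. \tag{1}$$

A closed subgroup of $\mathrm{GL}_n$ has *complexity at most $D$* if $n\le D$ and it is the zero set of polynomials of degree at most $D$. Such groups form finitely many definable families. Reductivity is first-order in these families. Indeed, it says that for every stable flag, the subgroup acting trivially on the graded pieces has dimension zero.

**Lemma 2.1.** *A reductive group with $\dim G\le m$ and $|G/G^\circ|\le m$ has a closed embedding whose image has complexity bounded in terms of $m$.*

*Proof.* There are finitely many possible root data for $G^\circ$. For each, fix a pinned Chevalley group over $\mathbb Z$ with a closed embedding in a general linear group.

The automorphism group of a based root datum is arithmetic, so it has finitely many conjugacy classes of finite subgroups [PR, Thm. 4.3]. We can therefore identify $G^\circ$ with the Chevalley group so that each element of $G$ acts by an inner automorphism composed with a pinned automorphism from a fixed finite list. These automorphisms have bounded degree.

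Induce the chosen representation from $G^\circ$ to $G$. The resulting embedding has bounded degree on $G^\circ$, and the image of $G$ is a union of at most $m$ translates of the image of $G^\circ$. ∎

## 3. From algebraic to pseudofinite subgroups

Let a group $\Gamma$ act by automorphisms on a group $A$. For a $\Gamma$-stable subgroup $B$, put
$$\nu(A,B)=\text{the number of }A^\Gamma\text{-orbits on }(A/B)^\Gamma .$$
If $gB$ is fixed, its stabilizer ${}^gB=gBg^{-1}$ is $\Gamma$-stable.

**Lemma 3.1.** *Let $B\le M\le A$ and $N\le A$ be $\Gamma$-stable abstract subgroups.*

- (a) *$\nu(M,B)\le\nu(A,B)$.*
- (b) *If $\nu(A,M)<\infty$, and $\nu({}^gM,{}^gB)<\infty$ for all $gB\in(A/B)^\Gamma$, then $\nu(A,B)<\infty$.*
- (c) *If $NB$ is a subgroup, then $\nu(NB,B)\le\nu(N,N\cap B)$.*
- (d) *If $N\trianglelefteq A$ and $N\le M$, then $\nu(A/N,M/N)\le\nu(A,M)\le\nu(A,N)\,\nu(A/N,M/N)$.*

*Proof.* (a) An element of $A$ carrying one point of $M/B$ to another lies in $M$.

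(b) There are finitely many fixed points $g_iB$ such that every orbit meets one of the sets $g_iM/B$. The map $x\mapsto xg_iB$ identifies ${}^{g_i}M/{}^{g_i}B$ with $g_iM/B$, equivariantly for $\Gamma$.

(c) Use $NB/B=N/(N\cap B)$.

(d) The image of $A^\Gamma$ has index $\nu(A,N)$ in $(A/N)^\Gamma$. ∎

Call an action by algebraic automorphisms on a linear algebraic group $A$ *rigid* if $\nu(A,M)<\infty$ for every closed $\Gamma$-stable subgroup $M$. By (a) and (d), rigidity passes to closed stable subgroups and to quotients.

For the rest of this section, the ground field is an ultraproduct $k^*$ of algebraically closed fields. A subset of an affine variety is *pseudofinite* if it is an ultraproduct of finite sets. Such sets are preserved by products, by images under morphisms, and by intersection with constructible sets.

A pseudofinite set $E$ has a nonstandard cardinality $|E|$. Let $\delta(E)$ be the class of $\log|E|$ in the ordered $\mathbb Q$-vector space $\mathbb R^*/\{\text{bounded elements}\}$, with $\delta(\varnothing)=-\infty$. Then $\delta(E\cup F)=\max(\delta(E),\delta(F))$.

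Suppose a morphism maps $E$ into $F$. If all fibres over $F$ have $\delta\le e$, then $\delta(E)\le\delta(F)+e$. The same holds with both inequalities reversed. These statements follow because a largest and a smallest fibre exist.

The next lemma is a form of the Larsen–Pink inequality [LP] with operators. Its proof follows the method of Hrushovski and Wagner [HW].

**Lemma 3.2.** *Let $A$ be a connected linear algebraic group of positive dimension, and $B\le A$ a pseudofinite subgroup. Let $\Phi$ be a group of algebraic automorphisms preserving $B$. Suppose $1$ and $A$ are the only closed connected $\Phi$-stable subgroups. Put $\alpha=\delta(B)/\dim A$. Then every nonempty constructible $V\subseteq A^d$ satisfies*
$$\delta(V\cap B^d)\le\alpha\dim V .$$

*Proof.* It suffices to treat $d=1$. The general case follows by induction, after partitioning $V$ according to the dimension of its fibres over $A^{d-1}$.

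Suppose the inequality fails. Choose a closed irreducible counterexample $V$ of least dimension $v$. Then $v>0$ and $\eta:=\delta(V\cap B)-\alpha v>0$. Call a closed irreducible $W\subseteq A$ *heavy* if
$$\delta(W_0\cap B)\ge\alpha\dim W+\eta$$
for every nonempty open $W_0\subseteq W$. By minimality $V$ is heavy, and so is each $\phi(V)$ with $\phi\in\Phi$. The group $A$ is not heavy. Choose a heavy $W$ of greatest dimension $w$.

There is $\phi\in\Phi$ with $\dim\overline{W\phi(V)}>w$. Otherwise $W\phi(x)=W\phi(y)$ for all $\phi\in\Phi$ and $x,y\in V$. The sets $\phi(VV^{-1})$ generate a nontrivial closed connected $\Phi$-stable subgroup, which must be $A$. This would give $WA=W$, contradicting $W\neq A$.

Replace $V$ by $\phi(V)$, and put $Z=\overline{WV}$ and $z=\dim Z>w$. We show that $Z$ is heavy, which is a contradiction.

Let $Z_0\subseteq Z$ be nonempty and open. After shrinking it, the fibres of the multiplication map $\mu\colon W\times V\to Z$ over $Z_0$ have dimension $w+v-z<v$. Each fibre projects isomorphically onto a closed subset of $V$. By minimality of $v$, its intersection with $B^2$ has $\delta\le\alpha(w+v-z)$.

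The open set $\Omega=\mu^{-1}(Z_0)$ projects onto a nonempty open subset of $W$, with fibres that are nonempty and open in $V$. Since $W$ and $V$ are heavy,
$$\delta(\Omega\cap B^2)\ge\alpha(w+v)+2\eta .$$
Hence $\delta(Z_0\cap B)\ge\alpha z+2\eta$, and $Z$ is heavy. ∎

**Proposition 3.3.** *Suppose a finitely generated group $\Gamma$ acts rigidly on a linear algebraic group $A$ over $k^*$. Then $\nu(A,B)<\infty$ for every $\Gamma$-stable pseudofinite subgroup $B$.*

*Proof.* Use induction on $\dim A$; dimension zero is clear. By Lemma 3.1(b) with $M=\overline B$, we may assume that $B$ is dense. Then $A=A^\circ B$, so by (c) we may also assume that $A$ is connected.

Suppose $A$ has a closed connected normal $\Gamma$-stable subgroup $N\ne1,A$. By (d), rigidity and induction, $\nu(A,NB)<\infty$. For each fixed point $gB$, (c) and induction give
$$\nu(N\,{}^gB,{}^gB)\le\nu(N,N\cap{}^gB)<\infty .$$
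Now (b) with $M=NB$ finishes this case.

Otherwise, let $\Phi$ be generated by $\Gamma$ and conjugation by $B$. Since $B$ is dense, every closed $\Phi$-stable subgroup is normal, so Lemma 3.2 applies. Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma$, and let $A$ act on $A^d$ by
$$a\cdot(z_j)_j=(a z_j\gamma_j(a)^{-1})_j .$$
Let $O$ be the orbit of $(1,\dots,1)$; the stabilizer of this point is $A^\Gamma$. The coset $aB$ is fixed exactly when $a^{-1}\cdot(1,\dots,1)\in B^d$. So $\nu(A,B)$ is the number of $B$-orbits on $O\cap B^d$.

For every $z\in O\cap B^d$, two applications of Lemma 3.2 give
$$\delta(B\cdot z)=\delta(B)-\delta(B\cap A_z)\ge\alpha(\dim A-\dim A_z)=\alpha\dim O\ge\delta(O\cap B^d).$$
Choose $z$ with $|B\cdot z|$ least. Then $|O\cap B^d|/|B\cdot z|$ is at most a standard integer, and this integer bounds the number of orbits. ∎

## 4. Condition (T) implies rigidity

Call $(G,H,A)$ *admissible* if the following hold:

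- $G$ is reductive and $H$ is $G$-cr.
- $A\le G$ is connected reductive, is normalized by $H$, and contains $C:=C_G(H)^\circ$.
- For a maximal torus $S$ of $C$, no weight space of nonzero weight in $\mathfrak a/\mathfrak c$ has a trivial $H$-composition factor. Here $\mathfrak a=\operatorname{Lie}A$ and $\mathfrak c=\operatorname{Lie}C$.

The last condition is equivalent to

> **(T′)** $C$ acts trivially on every $HC$-subquotient of $\mathfrak a/\mathfrak c$ on which $H$ acts trivially.

Indeed, $C$ is generated by the conjugates of $S$, and each irreducible $HC$-module is semisimple and isotypic for $H$.

In this section $\nu$ refers to the conjugation action of $H$. Note that $(A^H)^\circ=C$.

**Proposition 4.1.** *If $(G,H,A)$ is admissible, then $H$ acts rigidly on $A$.*

*Proof.* **Step 1.** *Let $\lambda\in Y(C)$, let $U=U_\lambda(A)$, and let $B\le U$ be closed and $H$-stable. Then the orbits of $U'=U_\lambda(C)$ on $(U/B)^H$ are open. In particular, $\nu(U,B)<\infty$.*

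This is Richardson's tangent space argument [R]. Put $Z=U/B$ and take $y\in Z^H$. The orbit map $U\to Z$ at $y$ is $H$-equivariant and has surjective differential. So $T_yZ/T_y(U'y)$ is a quotient of $\operatorname{Lie}U/\operatorname{Lie}U'$.

The latter module is the part of $\mathfrak a/\mathfrak c$ of positive $\lambda$-weight, so it has no trivial composition factor. Since $H$ fixes $T_y(Z^H)$, we get $T_y(Z^H)=T_y(U'y)$. Thus $U'y$ is open in $Z^H$.

**Step 2.** *If $M\le A$ is reductive and $H$-stable, then $\nu(A,M)<\infty$.*

Let $G\times H$ act on the affine variety $G/M$ by $(g,h)\cdot xM=gxh^{-1}M$. The diagonal copy $\Delta$ of $H$ is $(G\times H)$-cr. Indeed, $\Delta\le P_\lambda(G)\times P_\mu(H)$ forces $\mu$ to be central in $H$, and $H$ is $G$-cr. The normalizer of $\Delta$ is $\Delta\cdot(C_G(H)\times1)$.

By Theorem 0, there are finitely many closed $C$-orbits in $(G/M)^H$. The same then holds in its closed subset $(A/M)^H$.

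It remains to show that every $C$-orbit in $(A/M)^H$ is closed. Let $x\in(A/M)^H$ and $\lambda\in Y(C)$, and suppose $y=\lim_{t\to0}\lambda(t)x$ exists. Since $y\in Ax$, (F2) gives $x=uy$ with $u\in U=U_\lambda(A)$.

The bijection $U/U_y\to Uy$ is $H$-equivariant, and $\lambda$ fixes $y$. Hence
$$t\longmapsto\lambda(t)u\lambda(t)^{-1}U_y$$
extends to a morphism $\mathbb A^1\to(U/U_y)^H$ joining $uU_y$ to $U_y$. By Step 1 its image lies in one $U_\lambda(C)$-orbit. Thus $y\in Cx$, and $Cx$ is closed by (F2).

**Step 3.** *Every $H$-stable parabolic subgroup $Q\le A$ equals $P_\lambda(A)$ for some $\lambda\in Y(C)$. Moreover $\nu(A,Q)<\infty$.*

Let $L$ be a Levi subgroup of $Q$, and put $E=N_{QH}(L)$. By conjugacy of Levi subgroups, $QH=R_u(Q)E$. The group $E$ acts on $Y(Z(L)^\circ)$ through a finite group. It preserves the set of $\mu\in Y(Z(L)^\circ)$ with $P_\mu(A)=Q$, which is nonempty and closed under addition.

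Summing over an orbit gives such a $\mu$ fixed by $E$. Then $H\le R_u(Q)E\le P_\mu(G)$. So $H$ centralizes a $U_\mu(G)$-conjugate $\lambda$ of $\mu$. We have $\lambda\in Y(C)$ and $P_\lambda(A)=P_\mu(G)\cap A=Q$.

The points of $(A/Q)^H$ are the $H$-stable conjugates of $Q$. Each is therefore $C$-conjugate to one of the finitely many groups $P_\lambda(A)$ with $\lambda\in Y(S)$.

**Step 4.** Let $M\le A$ be any closed $H$-stable subgroup, and take $Q$ as in (F3). By Step 3 and Lemma 3.1(b), it suffices to prove $\nu(Q,M)<\infty$ for every $H$-stable pair $M\le Q$ with $Q$ parabolic and $R_u(M)\le R_u(Q)$.

Write $Q=U\rtimes L$ using a cocharacter of $C$, so that both factors are $H$-stable. The image $M'=L\cap UM$ of $M$ in $L$ is reductive. By Lemma 3.1(c), (a) and Step 2,
$$\nu(Q,UM)\le\nu(L,M')\le\nu(A,M')<\infty .$$
For $gM\in(Q/M)^H$, Lemma 3.1(c) and Step 1 give
$$\nu(U\,{}^gM,{}^gM)\le\nu(U,U\cap{}^gM)<\infty .$$
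Lemma 3.1(b) completes the proof. ∎

**Proposition 4.2.** *For each $D$ there is $c_0(D)$, independent of the field, with the following property. If $(G,H,A)$ is admissible and $A\le G\le \mathrm{GL}_n$ have complexity at most $D$, then $\nu(A,B)\le c_0(D)$ for every closed $H$-stable $B\le A$.*

No bound is assumed on the complexity of $H$ or $B$.

*Proof.* We may fix $n$. Put $d=1+n^2+n^4$. Choose $\mathbf h\in H^d$ such that the triples $(1,h_j,\operatorname{Ad}h_j)$ span all the triples
$$(1,h,\operatorname{Ad}h)\in k\oplus M_n\oplus\operatorname{End}(M_n),\qquad h\in H.$$
The groups $H$ and $\overline{\langle\mathbf h\rangle}$ have the same centralizer and the same stable subspaces in $M_n$. They also act trivially on the same subquotients of $M_n$.

By (F1), replacing $H$ by $\overline{\langle\mathbf h\rangle}$ preserves admissibility. It does not decrease $\nu(A,B)$. After this replacement, admissibility is a first-order property of $(G,\mathbf h,A)$, by (F1), (F5) and (T′).

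Suppose that for every $r$ there is an example with $\nu(A,B)\ge r$. This means that there are $a_1,\dots,a_r\in A$ in distinct $(C_A(\mathbf h),B)$-double cosets such that all the elements
$$z_{ij}=a_i^{-1}h_ja_ih_j^{-1}$$
lie in $B$.

Once $r$ and the complexity of $B$ are fixed, the existence of such an example is a first-order sentence. By (F5) we may take the example over some $\overline{\mathbb F}_\ell$. There $\mathrm{GL}_n$ is locally finite, so the $\langle\mathbf h\rangle$-conjugates of the $z_{ij}$ generate a finite subgroup of $B$. Replace $B$ by this subgroup. The $a_i$ still show that $\nu(A,B)\ge r$.

Now take a nonprincipal ultraproduct over $r$. By Łoś's theorem we obtain an admissible triple $(G^*,\overline\Gamma,A^*)$ over $k^*$, where $\Gamma=\langle\mathbf h^*\rangle$. We also obtain a $\Gamma$-stable pseudofinite subgroup $B^*$ with $\nu(A^*,B^*)=\infty$ for the action of $\Gamma$.

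By Proposition 4.1, $\overline\Gamma$ acts rigidly, and hence so does its dense subgroup $\Gamma$. This contradicts Proposition 3.3. ∎

## 5. Proof of Theorem A

We first deal with the identity component of $H$.

**Lemma 5.1.** *Let $J,K\le\mathrm{GL}_n$ be reductive, with $J$ connected. The homomorphisms $\sigma\colon J\to K$ that have $K$-cr image and are $\mathrm{GL}_n$-conjugate to the inclusion form at most $c_1(n)$ classes under $K$-conjugacy. The constant depends only on $n$.*

*Proof.* The images lie in $K^\circ$ and are $K^\circ$-cr by (F1). So we may assume $K$ is connected.

Fix maximal tori $T_J$ and $T_K$, and conjugate each $\sigma$ so that $\sigma(T_J)\le T_K$. In a basis diagonalizing $T_K$, the restriction $\sigma|_{T_J}$ lists the weights of $T_J$ on $k^n$ in some order. There are at most $n!$ possibilities. It therefore suffices to bound the number $r$ of pairwise nonconjugate homomorphisms $\sigma_1,\dots,\sigma_r$ that agree on $T_J$.

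By Lemma 2.1, there is an embedding $\iota\colon K\to\mathrm{GL}_s$ of complexity bounded in terms of $n$. The $J$-modules $\iota\sigma_i$ have the same formal character, so they have the same composition factors.

Put $d=2s^2$. For each pair $i,l$, consider the tuples in $J^d$ whose images under $(\iota\sigma_i,\iota\sigma_l)$ span the same subspace of $M_s\oplus M_s$ as the image of $J$. They form a nonempty open set. Since $J^d$ is irreducible, some $\mathbf j$ lies in all these sets.

The tuples $\sigma_i(\mathbf j)$ have closed $K$-orbits by (F1). These orbits are distinct, because conjugacy by a given element is a linear condition on $M_s\oplus M_s$. They have the same semisimplification in $\mathrm{GL}_s$. So they give $r$ points in one fibre of
$$K^d/\!/K\longrightarrow\mathrm{GL}_s^d/\!/\mathrm{GL}_s .$$

These fibres are bounded in terms of the complexity of $\iota(K)$. Indeed, by (F5) it is a first-order condition that tuples have distinct closed $K$-orbits and that their $\mathrm{GL}_s$-orbit closures meet. If there were no bound, an ultraproduct would give an infinite fibre, contradicting the Vinberg–Martin theorem. ∎

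From now on put $A=C_G(H^\circ)^\circ$ and $C=C_G(H)^\circ$. Both are reductive by (F1).

### Part (1)

Assume (T). Then $(G,H,A)$ is admissible. Embed $G\le\mathrm{GL}_n$ as in Lemma 2.1. The group $C_G(H^\circ)$ is the intersection of $G$ with a linear subspace. So there are constants $D$ and $c_2$, depending only on $m$, such that $G$ and $A$ have complexity at most $D$ and $[C_G(H^\circ):A]\le c_2$.

Let $K\le G$ be reductive. Write $\sigma_g(h)=g^{-1}hg$, and let $\mathcal E$ be the set of those $\sigma_g\colon H\to G$ whose image is a $K$-cr subgroup of $K$. By (1), it suffices to bound the number of $K$-classes in $\mathcal E$.

For $\sigma\in\mathcal E$, the group $\sigma(H^\circ)$ is $K$-cr by (F1). By Lemma 5.1, every class has a representative $\sigma_g$ with $g$ in one of at most $c_1(n)$ cosets $C_G(H^\circ)g_0$. Hence $g$ lies in one of at most $c_1(n)c_2$ cosets $Ag_0$.

Fix one of the latter cosets, choosing $g_0$ with $\sigma_{g_0}\in\mathcal E$. Replacing $K$ by $g_0Kg_0^{-1}$, we may assume $g_0=1$ and $H\le K$. Then $B=A\cap K$ is $H$-stable.

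If $a\in A$ and $\sigma_a\in\mathcal E$, then $a^{-1}hah^{-1}\in B$ for all $h\in H$. So $aB\in(A/B)^H$. If $a'\in A^HaB$, then $\sigma_{a'}$ is $B$-conjugate to $\sigma_a$. This coset therefore contributes at most $\nu(A,B)\le c_0(D)$ classes. In total,
$$b(G,H)\le c_0(D)\,c_1(n)\,c_2 ,$$
which is bounded in terms of $m$. ∎

### Part (2)

The finite group $H/H^\circ$ acts on $A$. If its order is invertible in $k$, then the fixed-point scheme is smooth, so $\mathfrak c=\mathfrak a^H$, and $\mathfrak a$ is a semisimple $H$-module. In that case (T) holds.

Suppose now that (T) fails. Then $p>0$. Choose $\lambda\in Y(S)$ pairing to some $i>0$ with an offending weight. Write $\mathfrak a_i$ and $\mathfrak c_i$ for the $\lambda$-weight spaces of weight $i$. There are $H$-submodules
$$\mathfrak c_i\subseteq W\subset W'\subseteq\mathfrak a_i$$
with $W'/W$ trivial and one-dimensional.

As a variety, $U=U_\lambda(A)$ is the product of its root groups, and $\lambda$ gives each root coordinate a positive degree. Let $U_i$ be the subgroup formed by the root groups of degree at least $i$. It is the zero set of all homogeneous functions of degree strictly between $0$ and $i$, so it is $H$-stable. By the commutator formula, the coordinates of degree $i$ define a surjective homomorphism
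$$q\colon U_i\to\mathfrak a_i ,$$
whose differential is the projection onto $\mathfrak a_i$.

A homogeneous function of degree $i$ on $U_i$ is linear in these coordinates, so it is determined by its differential at $1$. Hence $q$ is $H$-equivariant. The group $U_i\cap C_G(H)$ is the analogous subgroup of $U_\lambda(C)$, and the same homogeneity argument gives
$$q(U_i\cap C_G(H))=\mathfrak c_i .$$

Given $r$, choose $a_1,\dots,a_r\in q^{-1}(W')$ with distinct images in $W'/W$. The elements
$$z_j(h)=a_j^{-1}ha_jh^{-1}\qquad(h\in H)$$
lie in $q^{-1}(W)$. There are finitely many of them, since $H^\circ$ centralizes $A$. Let $B$ be the group they generate. It is $H$-stable by the cocycle identity. It is finite, being finitely generated, nilpotent and of finite exponent.

The group $K=BH$ is reductive, with $K^\circ=H^\circ$. Each $H_j=a_j^{-1}Ha_j$ lies in $K$ and satisfies $K=H_jB$. Also $H_j$ is $K$-cr: it contains $K^\circ$, so $H_j\le P_\mu(K)$ forces $U_\mu(K)=1$.

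Suppose $H_j$ and $H_l$ are $K$-conjugate. Then $H_l=b^{-1}H_jb$ for some $b\in B$, so $u=a_jba_l^{-1}\in U_i$ normalizes $H$. Since $H$ centralizes $\lambda$, we have $[u,H]\subseteq H\cap U=1$. Thus $q(u)\in\mathfrak c_i\subseteq W$, which forces $j=l$.

So $|\mathcal S(K)|\ge r$. As $r$ is arbitrary, (1) gives $b(G,H)=\infty$. ∎

### Proof of the Corollary

Case (a) was checked at the start of part (2).

In case (b), $\mathfrak g=\operatorname{Lie}G$ is a semisimple $H$-module [S2, §5]. Also $\mathfrak c=\mathfrak g^H$, since $p$ is very good [BMRT1, Thm. 1.2]. So $\mathfrak g/\mathfrak c$ has no trivial composition factor, and (T) holds.

For $G=\mathrm{GL}_n$, decompose $k^n=\bigoplus V_i$ into irreducible $H$-modules. Then $\mathfrak c=\operatorname{End}_H(k^n)$, and we may take $S$ to consist of the elements acting by a scalar on each $V_i$. The weight spaces of nonzero weight in $\mathfrak g/\mathfrak c$ are
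$$\operatorname{Hom}(V_i,V_j)/\operatorname{Hom}_H(V_i,V_j),\qquad i\ne j .$$
By Serre [S1], $\operatorname{Hom}(V_i,V_j)$ is semisimple if $\dim V_i+\dim V_j<p+2$. This proves (c).

For the last assertion, let $H$ be the image of $\mathrm{SL}_2(\mathbb F_p)$ acting on $V_1\oplus V_2$ plus trivial summands, chosen as follows. Since $H$ is finite, $\mathfrak a=\mathfrak g$.

For odd $p$, take $V_1=\operatorname{Sym}^2k^2$ and $V_2=\operatorname{Sym}^{p-1}k^2$. They are irreducible and self-dual, of total dimension $p+3$. The module $\operatorname{Hom}(V_1,V_2)$ has the same composition factors as
$$\operatorname{Sym}^{p+1}k^2\oplus\operatorname{Sym}^{p-1}k^2\oplus\operatorname{Sym}^{p-3}k^2 .$$
The invariant $x^py-xy^p$ supplies a trivial factor. If $p>3$, then $\operatorname{Hom}_H(V_1,V_2)=0$. If $p=3$, this space is one-dimensional, but $\operatorname{Sym}^0k^2$ supplies a second trivial factor.

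For $p=2$, take $V_1=V_2=k^2$. The trace gives a trivial quotient of $\operatorname{End}(k^2)/k$.

In each case (T) fails. ∎

## 6. Proofs of Theorems B and C

### Theorem B

Theorem 0 shows that (1) implies (2) and (3). Suppose $H$ is not $G$-cr. We construct one variety violating both (2) and (3), adapting the construction in [BGM, Ex. 3.2].

Apply (F1) and (F2) to a tuple spanning $H$. This gives $\lambda$ with $H\le P_\lambda(G)$ such that the family of homomorphisms
$$\rho_t(h)=\lambda(t)h\lambda(t)^{-1},$$
extended to $t=0$, has $\rho_0(H)$ $G$-cr.

Let $H$ act on $\mathbb A^1\times G$ by $h(t,g)=(t,g\rho_t(h)^{-1})$, and put $X=(\mathbb A^1\times G)/\!/H$. All $H$-orbits are closed, so they are the points of $X$. The group $G$ acts on $X$ by left multiplication, with $k[X]^G=k[t]$. The stabilizer of $[t,g]$ is $g\rho_t(H)g^{-1}$.

Thus $X^H$ meets the fibre over every $t\ne0$. If it met the fibre over $0$, then $\rho_0(H)$ would contain a conjugate of $H$. As $\rho_0(H)$ is a quotient of $H$, comparing dimensions and numbers of components would force equality. Then $H$ would be $G$-cr, a contradiction.

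So the image of $X^H$ is $\mathbb A^1\setminus\{0\}$, which is not closed. Moreover $1/t\in k[X^H]^{N_G(H)}$ is not integral over $k[t]$. ∎

### Theorem C

We use the following properties of quotients of finite-type affine schemes by $G$ [A, §§5, 6, 9]:

- Invariant rings are finitely generated, and quotient maps are surjective.
- Equivariant closed immersions induce finite maps of quotients.
- After base change to a field, the new invariant ring is integral over the base change of the old one.

Choose a finitely generated $G$-submodule $M\subseteq R[X]$ that generates $R[X]$ as an algebra. Then $X$ is closed in $V=\operatorname{Spec}\operatorname{Sym}M$, so it suffices to treat $X=V$. We combine Hilbert's nullcone argument with (F2).

The equations $g_iv=v$ are linear in $v$. Hence $\mathcal R=R[I_d(V)]^G$ is graded, with $\mathcal R_0=R[G^d]^G$. Let $\mathcal J\subseteq\mathcal R$ be the ideal generated by the homogeneous elements of $R[V]^G$ of positive degree.

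Let $(v,\mathbf g)$ be a geometric point of $I_d(V)$ at which $\mathcal J$ vanishes. By the base-change property, $0$ lies in the orbit closure of $v$. By (F2), there is $\lambda$ with $\lim_{t\to0}\lambda(t)v=0$ and $G_v\le P_\lambda(G)$. Each $g_i$ lies in $G_v$, so
$$\lim_{t\to0}\lambda(t)\cdot(v,\mathbf g)=(0,\mathbf g')$$
for some $\mathbf g'$. Therefore every element of $\mathcal R_{>0}$ vanishes at $(v,\mathbf g)$.

Since the quotient map is surjective, $\mathcal R_{>0}\subseteq\sqrt{\mathcal J}$. By finite generation, $\mathcal R/\mathcal J$ is a finite $\mathcal R_0$-module. By induction on degree, lifts of its homogeneous generators generate $\mathcal R$ over $R[V]^G\otimes_R\mathcal R_0$. ∎

**Remark.** Over $k$, Theorem C contains both earlier finiteness theorems. For $X=G/K$ we have $I_d(X)/\!/G=K^d/\!/K$, which gives the Vinberg–Martin theorem.

For $G$-cr $H$, choose a spanning tuple $\mathbf h$ with $X^{\mathbf h}=X^H$. Its orbit is closed, so
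$$G\times^{C_G(H)}X^H\to I_d(X),\qquad [g,x]\mapsto g\cdot(x,\mathbf h),$$
is finite. Finite equivariant maps induce finite maps of quotients [BGM, Prop. 3.10]. The image in $G^d/\!/G$ is one point, so $X^H/\!/C_G(H)\to X/\!/G$ is finite. Hence so is $\psi_{X,H}$.
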